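\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}

\title{Local positivity at all points of general complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that very general complete intersections of large multidegree in any smooth projective variety have asymptotically maximal $\alpha$-invariants, and asymptotically maximal Seshadri constants at every point and at every finite set that is small compared to the degree.
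\end{abstract}

\maketitle

We work over $\mathbb{C}$. Varieties and curves are reduced and irreducible.

\section{Introduction}
\label{section:intro}

Let $X$ be a smooth projective variety of dimension $n$, and let $L$ be an ample divisor on it.

If an ideal sheaf $\fa$ does not vanish identically on a curve $C\subset X$, write $\ord_C(\fa)$ for the degree of the divisor that it cuts out on the normalization of $C$. Suppose that $\fa\ne\OO_X$ has finite colength, and let $e(\fa)$ be the sum of its Samuel multiplicities. The Seshadri constant of $L$ along $\fa$ is
$$
\varepsilon(L;\fa)=\inf\Bigg\{\frac{L\cdot C}{\ord_C(\fa)}\ \Bigg|\ C\subset X\ \text{is a curve with}\ \ord_C(\fa)>0\Bigg\}.
$$
Equivalently, it is the largest $t$ such that $L-tE$ is nef on the blow up of $\fa$, where $E$ is the exceptional Cartier divisor. Since $(L-tE)^n=L^n-t^ne(\fa)$, one has
\begin{equation}
\label{eq:upper-seshadri}
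\varepsilon(L;\fa)\leqslant\big(L^n/e(\fa)\big)^{1/n}.
\end{equation}
The ideal $\fm_x$ of a point gives the constant $\varepsilon(L,x)$ of \cite{De92}. The ideal of $r$ distinct points, which has multiplicity $r$, gives the multipoint constant $\varepsilon(L;x_1,\ldots,x_r)$.

At very general points, the bound \eqref{eq:upper-seshadri} is often close to the truth.

\begin{theorem}[{\cite{St98} for $n=2$, \cite{It14}}]
\label{theorem:Ito}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d$, and let $H$ be the hyperplane class. Then $\varepsilon(H,x)\geqslant\lfloor d^{1/n}\rfloor$ for a very general point $x\in X$.
\end{theorem}

Ito also treats several very general points. According to the recent preprints \cite{OA26a} and \cite{OA26b}, equality holds in \eqref{eq:upper-seshadri} for any $(X,L)$ at sufficiently many very general points. These results give no lower bound at special points, where Seshadri constants may drop.

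\begin{example}
\label{example:line}
A smooth hypersurface that contains a line has $\varepsilon(H,x)=1$ at every point of the line, whatever its degree is.
\end{example}

Demailly asked in \cite[\S6]{De92} for the value of $\inf_{x}\varepsilon(H,x)$ on a generic surface of degree $d$ in $\PP^3$. Quartics are handled in \cite{Ba97}. For large $d$, the order of magnitude can be deduced from the genus bounds of \cite{Cl86} and \cite{Xu94}, but this uses the fact that curves on a surface are divisors. In higher dimensions, the known bounds at arbitrary points (see, for instance, \cite[\S4]{KS99}) are far from \eqref{eq:upper-seshadri}.

A second invariant that depends on all points of $X$ is the $\alpha$-invariant of Tian \cite{Ti87}. By Demailly's appendix to \cite{CS08}, it equals
$$
\alpha(X,L)=\inf\Big\{\lct(X,D)\ \Big|\ D\ \text{is an effective $\mathbb{Q}$-divisor with}\ D\sim_{\mathbb{Q}}L\Big\}.
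$$
Counting sections that vanish to high order at a point gives
\begin{equation}
\label{eq:upper-alpha}
\alpha(X,L)\leqslant\frac{n}{(L^n)^{1/n}}.
\end{equation}

\begin{example}[{\cite{ACS18}}]
For a general surface of degree $d\geqslant 8$ in $\PP^3$, the number $\alpha(X,H)$ is not computed by hyperplane sections. It lies between $2/d$ and $2/\sqrt{d}$, and its value is left open in \cite{ACS18}.
\end{example}

The asymptotic form of these two questions makes sense in every dimension and codimension, and in every ambient variety.

\begin{problem}
\label{problem:main}
Find the asymptotics of $\inf_x\varepsilon(L,x)$ and of $\alpha(X,L)$ for a very general complete intersection $X$ whose degrees tend to infinity.
\end{problem}

Our aim is to solve Problem~\ref{problem:main}. Fix a smooth projective variety $W$ of dimension $N=n+c$, where $n,c\geqslant 1$. Fix ample divisors $A$ and $L$ on $W$ such that $|A|$ is base point free. Let $X$ be the intersection of very general divisors in $|d_1A|,\ldots,|d_cA|$. Put
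$$
d=\min(d_1,\ldots,d_c),\qquad \theta=d^{-1/(N-1)},\qquad V=L^n\cdot X.
$$

\begin{theorem}
\label{theorem:seshadri}
There is a constant $\kappa$, depending only on $W$, $A$, $L$ and $n$, such that
$$
\Bigg(\frac{V}{e(\fa)}\Bigg)^{1/n}\geqslant\varepsilon(L;\fa)\geqslant\big(1-\kappa\theta\big)\Bigg(\frac{V}{e(\fa)}\Bigg)^{1/n}-\kappa
$$
for every ideal $\fa\subsetneq\OO_X$ of finite colength.
\end{theorem}

\begin{theorem}
\label{theorem:alpha}
There is a constant $\kappa$, depending only on $W$, $A$, $L$ and $n$, such that
$$
\frac{n}{V^{1/n}}\geqslant\alpha(X,L)\geqslant\big(1-\kappa\theta\big)\frac{n}{V^{1/n}}.
$$
\end{theorem}

No relation between the degrees $d_1,\ldots,d_c$ is required. We do not determine the exact values for a given multidegree.

\begin{corollary}
Suppose that $d\to\infty$ and $r=o(V)$. Then
$$
\varepsilon(L;x_1,\ldots,x_r)=\big(1+o(1)\big)\big(V/r\big)^{1/n}
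$$
uniformly over all sets of $r$ distinct points of $X$. If $c=1$, then
$$
\varepsilon(L;x_1,\ldots,x_r)=\big(V/r\big)^{1/n}+O(1)\quad\text{and}\quad\frac{n}{\alpha(X,L)}=V^{1/n}+O(1).
$$
\end{corollary}

The stability threshold satisfies $\frac{n+1}{n}\alpha(X,L)\leqslant\delta(X,L)\leqslant(n+1)V^{-1/n}$ by \cite[Theorems~A and~D]{BJ20}.

\begin{corollary}
One has $\delta(X,L)=(1+O(\theta))(n+1)V^{-1/n}$.
\end{corollary}

\begin{remark}
The summand $-\kappa$ in Theorem~\ref{theorem:seshadri} cannot be omitted. Indeed, the Seshadri constant at $r$ points of a fixed curve $C$ is at most $(L\cdot C)/r$, which decays faster than $r^{-1/n}$ if $n\geqslant 2$.
\end{remark}

As in the work of Ein, K\"uchle and Lazarsfeld \cite{EKL95}, we make a singular divisor move by differentiating it with respect to parameters. Our points cannot be moved, so we differentiate with respect to the equations of $X$. The cost of doing so is governed by the bundles
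$$
M_d=\ker\Big(S_d\otimes\OO_{\PP^N}\longrightarrow\OO_{\PP^N}(d)\Big),\qquad S_d=H^0\big(\OO_{\PP^N}(d)\big).
$$
The global generation of $M_d(1)$ underlies \cite{Cl86}, \cite{Ei88} and \cite{Vo96}. We need a much smaller twist, and we obtain one by degenerating to generic projections, as in Koll\'ar's examples \cite{Ko92}.

\begin{theorem}
\label{theorem:kernel}
Let $m\geqslant 2$, and put $\gamma=16m(m+1)^{m+1}$. Then the twisted bundle
$$
M_d\big\langle\gamma d^{-1/m}H\big\rangle
$$
is ample on a general hypersurface of degree $d$ in $\PP^{m+1}$, for every $d\geqslant 1$.
\end{theorem}

The linear systems that we construct may have base curves. For this reason, we use a version of the local inequality of Corti \cite{Co00} and de Fernex--Ein--Musta\c{t}\u{a} \cite{dFEM04} for ideals whose zeros need not be isolated.

\begin{theorem}
\label{theorem:local}
For every $n$ there is a number $\nu>0$ with the following property. Let $x$ be a point of a smooth $n$-fold, and let $\fb\ne 0$ be an ideal such that $\lct_x(\fb)\leqslant 1/t$, where $t>0$. Then
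$$
e\big(\fb+\fm_x^p\big)\geqslant(nt)^n
$$
for every integer $p\geqslant\nu t$.
\end{theorem}

The remaining sections are arranged as follows:
\begin{itemize}
\item Section~\ref{section:preliminaries} contains the quoted results and two standard lemmas,
\item Section~\ref{section:local} contains the proof of Theorem~\ref{theorem:local},
\item Section~\ref{section:kernel} contains the proof of Theorem~\ref{theorem:kernel},
\item Section~\ref{section:specialization} derives three properties of $X$ by specialization,
\item Section~\ref{section:differentiation} carries out the differentiation,
\item Section~\ref{section:proofs} deduces Theorems~\ref{theorem:seshadri} and \ref{theorem:alpha}.
\end{itemize}

\section{Preliminaries}
\label{section:preliminaries}

Let $\mathcal{E}$ be a vector bundle on a projective scheme, and let $D$ be an $\mathbb{R}$-divisor. The twist $\mathcal{E}\langle D\rangle$ is called nef or ample if $\xi+D$ is so on the bundle $\PP(\mathcal{E})$ of rank one quotients, where $\xi$ is the tautological class. Ampleness can be tested on reduced irreducible components. It is an open condition on the fibres of any proper morphism, flat or not \cite[Theorem~1.2.17]{La04}.

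Let $X$ be a smooth variety of dimension $n$. Denote by $a(E)$ the log discrepancy of a prime divisor $E$ over $X$. If the centre of $E$ is a point $x$, put
$$
\vol(E)=\lim_{k\to\infty}\frac{n!}{k^n}\dim\Big(\OO_{X,x}\big/\big\{g\ \big|\ \ord_E(g)\geqslant k\big\}\Big).
$$

\begin{theorem}[{\cite{Le60}, \cite{dFEM04}}]
\label{theorem:multiplicity}
Let $\fa$ be an $\fm_x$-primary ideal of colength $\ell$. Then
$$
\ell\leqslant e(\fa)\leqslant n!\,\ell\quad\text{and}\quad e(\fa)\geqslant\big(n/\lct_x(\fa)\big)^n.
$$
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{Li18}}]
\label{theorem:Li}
There is $K>0$, depending only on $n$, such that
$$
a(E)^n\vol(E)\geqslant K\frac{a(E)}{\ord_E(\fm_x)}
$$
for every prime divisor $E$ over $X$ whose centre is a point $x$.
\end{theorem}

\begin{theorem}[{\cite{Ta06}}]
\label{theorem:Takagi}
For non-zero ideals $\fb$, $\fc$ and for $\sigma>0$, the multiplier ideals satisfy
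$$
\mathcal{J}\big((\fb+\fc)^{\sigma}\big)=\sum_{\lambda+\lambda'=\sigma}\mathcal{J}\big(\fb^{\lambda}\fc^{\lambda'}\big),\qquad \lambda,\lambda'\geqslant 0.
$$
\end{theorem}

\begin{theorem}[{\cite[Theorem~A]{CCZ24}}]
\label{theorem:CCZ}
If $d_1,\ldots,d_c$ are large enough in terms of $n$ and $c$, then every curve on a general complete intersection of multidegree $(d_1,\ldots,d_c)$ in $\PP^{n+c}$ has degree at least $d_1\cdots d_c$.
\end{theorem}

\begin{lemma}
\label{lemma:Bezout}
Suppose that $X$ is projective, the divisors $A$ and $D$ are ample, and $\fb\ne 0$ is an ideal such that $\fb(D)$ is globally generated. Let $Y$ be an irreducible component of codimension $j$ of the zero set of $\fb$. If $\fb$ vanishes to order at least $h$ along $Y$, then
$$
h^j\,A^{n-j}\cdot Y\leqslant D^j\cdot A^{n-j}.
$$
\end{lemma}

\begin{proof}
Intersect $X$ successively with the divisors of $j$ general sections of $\fb(D)$. Before each step, discard the components that lie in the zero set of $\fb$. This can only lower the final degree. The discarded components have codimension less than $j$, so none of them contains $Y$. Hence $Y$ occurs in the final cycle with coefficient at least $h^j$, by \cite[Corollary~12.4]{Fu98}.
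\end{proof}

\begin{lemma}[{cf. \cite{GLP83}}]
\label{lemma:saturation}
Suppose that a subspace $U\subset S_h$ generates the ideal sheaf $\mathcal{I}_x$ of a point $x\in\PP^N$. Then $U\cdot S_{d-h}=H^0(\mathcal{I}_x(d))$ for every $d\geqslant(N+1)h$.
\end{lemma}

\begin{proof}
Consider the Koszul complex with terms $\mathcal{K}_i=\wedge^iU\otimes\OO(d-ih)$, cycles $\mathcal{Z}_i$ and boundaries $\mathcal{B}_i$. It suffices to show that $H^1(\mathcal{Z}_1)=0$. Take $1\leqslant i\leqslant N$. The sheaf $\mathcal{Z}_i/\mathcal{B}_i$ is supported at $x$, so $H^i(\mathcal{B}_i)$ surjects onto $H^i(\mathcal{Z}_i)$. Since $H^i(\mathcal{K}_{i+1})=0$, the group $H^i(\mathcal{B}_i)$ injects into $H^{i+1}(\mathcal{Z}_{i+1})$. Now use descending induction, starting from $H^{N+1}(\mathcal{Z}_{N+1})=0$.
\end{proof}

\section{Truncated ideals}
\label{section:local}

Let $x$, $\fb$, $t$ and $p$ be as in Theorem~\ref{theorem:local}, where we take
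$$
\nu=\max\big(n,(2n)^n/K\big)
$$
with $K$ from Theorem~\ref{theorem:Li}. Put $\fa=\fb+\fm_x^p$ and $\sigma=\lct_x(\fa)$.

If $\sigma\leqslant 1/t$, then $e(\fa)\geqslant(nt)^n$ by Theorem~\ref{theorem:multiplicity}. So assume that $\sigma>1/t$. Choose a divisor $E$ with centre $x$ such that $a(E)=\sigma\ord_E(\fa)$.

\begin{lemma}
One has $\sigma\leqslant 2/t$ and $\ord_E(\fa)=p\ord_E(\fm_x)$.
\end{lemma}

\begin{proof}
The multiplier ideals of $\fa$ with exponent less than $\sigma$ are trivial. For each such exponent, one of the summands in Theorem~\ref{theorem:Takagi} is therefore trivial at $x$. Passing to a limit, we find $\lambda,\lambda'\geqslant 0$ such that $\lambda+\lambda'=\sigma$ and $\fb^{\lambda}\fm_x^{p\lambda'}$ is log canonical at $x$.

Then $\lambda\leqslant 1/t$ and $\lambda'\leqslant n/p\leqslant 1/t$. Hence $\sigma\leqslant 2/t$ and $\lambda'>0$. Moreover,
$$
\sigma\ord_E(\fa)=a(E)\geqslant\lambda\ord_E(\fb)+\lambda'p\ord_E(\fm_x)\geqslant(\lambda+\lambda')\ord_E(\fa).
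$$
Equality holds throughout, which gives the second assertion because $\lambda'>0$.
\end{proof}

Thus $a(E)/\ord_E(\fm_x)=\sigma p\geqslant\nu$. Every element of $\fa^k$ has order at least $k\ord_E(\fa)$ along $E$, so Theorem~\ref{theorem:Li} yields
$$
e(\fa)\geqslant\ord_E(\fa)^n\vol(E)=\frac{a(E)^n\vol(E)}{\sigma^n}\geqslant K\nu\Big(\frac{t}{2}\Big)^n\geqslant(nt)^n.
$$
This completes the proof of Theorem~\ref{theorem:local}.

\section{Kernel bundles}
\label{section:kernel}

Let $m$, $d$ and $\gamma$ be as in Theorem~\ref{theorem:kernel}. Put
$$
q=(m+1)^m,\qquad r=(m+1)q,\qquad a=\Big\lfloor\frac{d^{1/m}}{8m}\Big\rfloor.
$$
If $a<q$, then $\gamma d^{-1/m}>1$, and the theorem holds because $M_d(1)$ is globally generated. So assume that $a\geqslant q$. Then $r/a<\gamma d^{-1/m}$.

Call a pair $(Y,P)$ a \emph{block} if
\begin{itemize}
\item either $Y=\PP^m$ and $P=\OO(a_1)$,
\item or $Y=(\PP^1)^m$ and $P=\OO(a_1,\ldots,a_m)$,
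\end{itemize}
where $a\leqslant a_i\leqslant 2a$ for all $i$. Let $\Lambda$ be $\OO(1)$ in the first case and $\OO(1,\ldots,1)$ in the second.

\begin{lemma}
\label{lemma:sum}
The number $d$ is a sum of degrees $c_1(P)^m$ of blocks.
\end{lemma}

\begin{proof}
Put $w_j=a^j(a+1)^{m-1-j}$ for $0\leqslant j<m$. Every integer $Q\geqslant m(a+1)^m$ is a non-negative integral combination of the $w_j$. Indeed, this is clear for $m=1$. In general, choose $0\leqslant\beta<a$ with $\beta w_0\equiv Q$ modulo $a$, and apply induction to $(Q-\beta w_0)/a\geqslant(m-1)(a+1)^{m-1}$.

Since $a\geqslant m!$, there are integers $u\in[a,2a]$ and $\ell\in[0,m!)$ with $u\equiv 1$ and $\ell\equiv d$ modulo $m!$. We have $d\geqslant(8ma)^m\geqslant m!(2m+1)(2a)^m$, so that
$$
\frac{d-\ell u^m}{m!}-a\sum_jw_j\geqslant m(2a)^m\geqslant m(a+1)^m.
$$
Therefore $d=\ell u^m+\sum_jm!\,b_jw_j$ for some integers $b_j\geqslant a$. Each $b_j$ is a sum of integers in $[a,2a]$. It remains to note that $u^m$ is the degree of a block, and so is $m!\,bw_j$ for every integer $b\in[a,2a]$.
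\end{proof}

Fix a block $(Y,P)$. The next lemma is an effective form of Tougeron's principle that non-finite germs have infinite codimension \cite{To72}.

\begin{lemma}
\label{lemma:fibres}
General sections $s_0,\ldots,s_{m+1}$ of $P$ define a finite morphism $f\colon Y\to\PP^{m+1}$ whose scheme-theoretic fibres have length at most $r$.
\end{lemma}

\begin{proof}
The sections have no common zeros and $P$ is ample, so $f$ is a finite morphism.

Any $m+2$ distinct points impose independent conditions on $H^0(P)$. They have the same image only if the square matrix of values of the sections has rank at most one. This is a condition of codimension $(m+1)^2$, while the points depend on $m(m+2)$ parameters. So every fibre has at most $m+1$ points.

It remains to bound the length at each point by $q$. Take $y\in Y$ with local coordinates $z_1,\ldots,z_m$, and put $R=\OO_{Y,y}/\fm_y^{q+1}$. By Nakayama's lemma, an ideal of $\OO_{Y,y}$ has colength greater than $q$ if and only if its image in $R$ does. Consider the closed cone
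$$
\Sigma=\Big\{(g_1,\ldots,g_m)\in(\fm_yR)^{\oplus m}\ \Big|\ \dim R/(g_1,\ldots,g_m)>q\Big\}.
$$
The tuples $(\phi(z_1),\ldots,\phi(z_m))$, where $\phi$ is a polynomial of degree at most $m+1$ with $\phi(0)=0$, form a linear space of dimension $m+1$. Each non-zero tuple in this space generates an ideal of colength at most $(m+1)^m=q$. Hence $\Sigma$ has codimension at least $m+1$.

Suppose that $s_i(y)\ne 0$, and consider $m$ of the functions $s_j/s_i-(s_j/s_i)(y)$ with $j\ne i$. They lie in the ideal of the fibre through $y$. Since $P$ generates $q$-jets, the requirement that they form a tuple in $\Sigma$ has codimension at least $m+1$. As $\dim Y=m$, general sections satisfy it for no $y$ and no $i$.
\end{proof}

Fix such a morphism $f$, and let $\Gamma\subset Y\times\PP^{m+1}$ be its graph. Put $h=h^0(P^{\otimes m}\otimes\Lambda)$. Then
\begin{equation}
\label{eq:h}
(m+2)h\leqslant(m+2)(2ma+2)^m\leqslant 2^m(4ma)^m\leqslant d.
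\end{equation}

\begin{lemma}
\label{lemma:graph}
The sheaf $\mathcal{I}_{\Gamma}\otimes(\Lambda^{\otimes r}\boxtimes\OO(h))$ is globally generated.
\end{lemma}

\begin{proof}
Put $\mathcal{F}=f_*(P^{\otimes m}\otimes\Lambda)$ and $\mathcal{G}=f_*(P^{\otimes m})$. Nef line bundles on $Y$ have no higher cohomology, so both sheaves are $0$-regular. Hence $\mathcal{G}$ is globally generated, and $\mathcal{F}$ is the quotient of $H^0(\mathcal{F})\otimes\OO$ by the columns of a matrix $\Phi$ of linear forms \cite[\S1.8]{La04}.

Let $(y_i)$ be a basis of $H^0(\Lambda)$. The diagonal of $Y\times Y$ is the zero scheme of the sections $y_i\boxtimes y_j-y_j\boxtimes y_i$. Pushing forward by the finite morphism $\mathrm{id}\times f$, we get an exact sequence
$$
\bigoplus_{i<j}\Lambda^{-1}\boxtimes\mathcal{G}\longrightarrow\OO_Y\boxtimes\mathcal{F}\longrightarrow\mathcal{Q}\longrightarrow 0,
$$
where $\mathcal{Q}$ is a line bundle on $\Gamma$. Multiplication by $y_i$ maps $H^0(\mathcal{G})$ to $H^0(\mathcal{F})$. Therefore $\mathcal{Q}$ is presented by a matrix $(\Phi\,|\,\Psi)$ with $h$ rows, where the entries of $\Psi$ are sections of $\Lambda\boxtimes\OO$. The $h\times h$ minors of this matrix generate the Fitting ideal of $\mathcal{Q}$, which is $\mathcal{I}_\Gamma$.

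Take a point $(y,x)\in Y\times\PP^{m+1}$, and let $\rho\leqslant r$ be the length of $f^{-1}(x)$. The fibre of $\mathcal{F}$ at $x$ has dimension $\rho$, so some $h-\rho$ columns of $\Phi$ are independent at $x$. Near $(y,x)$, they span a direct summand, and $\mathcal{Q}$ is presented by the images of the other columns in the free quotient of rank $\rho$. Thus the minors that contain these $h-\rho$ columns already generate $\mathcal{I}_\Gamma$ near $(y,x)$.

Such a minor uses $j\leqslant r$ columns of $\Psi$, so it is a section of $\Lambda^{\otimes j}\boxtimes\OO(h-j)$. The lemma follows, because $\Lambda^{\otimes(r-j)}\boxtimes\OO(j)$ is globally generated.
\end{proof}

\begin{corollary}
\label{corollary:block}
The twist $M_d\langle\frac{r}{a}H\rangle$ is nef on $f(Y)$.
\end{corollary}

\begin{proof}
The sections of $\mathcal{I}_{\Gamma}\otimes(\Lambda^{\otimes r}\boxtimes\OO(d))$ are the sections of $f^*M_d\otimes\Lambda^{\otimes r}$. For each $y\in Y$, the sections in Lemma~\ref{lemma:graph} restrict on $\{y\}\times\PP^{m+1}$ to forms of degree $h$ that generate $\mathcal{I}_{f(y)}$. By Lemma~\ref{lemma:saturation} and \eqref{eq:h}, their multiples span $H^0(\mathcal{I}_{f(y)}(d))$, which is the fibre of $f^*M_d$ at $y$. So $f^*M_d\otimes\Lambda^{\otimes r}$ is globally generated. This suffices, since $P\otimes\Lambda^{-a}$ is nef.
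\end{proof}

Add up the cycles $f_*[Y]$ over the blocks given by Lemma~\ref{lemma:sum}. The result is an effective divisor of degree $d$ in $\PP^{m+1}$. The twist $M_d\langle\gamma d^{-1/m}H\rangle$ is ample on it by Corollary~\ref{corollary:block}, because $r/a<\gamma d^{-1/m}$. Openness of ampleness now gives Theorem~\ref{theorem:kernel}.

\section{Specialization}
\label{section:specialization}

Let $W$, $A$, $L$ and $X$ be as in Theorem~\ref{theorem:seshadri}. Then $X$ is smooth and connected. If $n=1$, then $\varepsilon(L;\fa)=V/e(\fa)$ and $\alpha(X,L)=1/V$. From now on, we assume that $n\geqslant 2$ and, by induction, that Theorem~\ref{theorem:seshadri} holds in dimension $n-1$.

By a \emph{constant} we mean a number that depends only on $W$, $A$, $L$ and $n$. Both lower bounds are vacuous if $\kappa\theta\geqslant 1$, so we may assume that $d$ exceeds any given constant. Put $\Pi=d_1\cdots d_c$, so that $V=\Pi\,L^n\cdot A^c$.

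Fix a finite morphism $\pi\colon W\to\PP^N$ with $\pi^*H\sim A$. Let $\Bbbk_0\subset\mathbb{C}$ be a countable algebraically closed field over which $W$, $A$, $L$ and $\pi$ are defined. Choose over $\Bbbk_0$ a complement to $\pi^*S_{d_i}$ in $H^0(W,d_iA)$, and write the equations of $X$ as
$$
F_i+\pi^*G_i=0,\qquad 1\leqslant i\leqslant c,
$$
where $F_i$ lies in the complement and $G=(G_1,\ldots,G_c)$ is a point of $B=S_{d_1}\times\cdots\times S_{d_c}$. Our generality assumption is that the coordinates of all the $F_i$ and $G_i$ are algebraically independent over $\Bbbk_0$.

Call a countable algebraically closed field $\Bbbk\subset\mathbb{C}$ \emph{admissible} if
\begin{itemize}
\item it contains $\Bbbk_0$ and the coordinates of $F_1,\ldots,F_c$,
\item the coordinates of $G$ are algebraically independent over it.
\end{itemize}
Any finite collection of sheaves, sections and morphisms over $X$ is defined over a finite extension of $\Bbbk(G)$ for some admissible $\Bbbk$. To see this, start with any admissible field $\Bbbk_1$, adjoin a transcendence basis of a field of definition over $\Bbbk_1(G)$, and take the algebraic closure.

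For $(\lambda,G')\in\mathbb{A}^1\times B$, let $X_{\lambda,G'}\subset W$ be given by the equations $\lambda F_i+\pi^*G_i'=0$.

\begin{remark}
\label{remark:generic}
Let $\Bbbk$ be admissible. If $\lambda$ is transcendental over $\Bbbk(G)$, then $(\lambda,\lambda G)$ lies in every non-empty open subset of $\mathbb{A}^1\times B$ defined over $\Bbbk$, and $X_{\lambda,\lambda G}=X$. So an open condition defined over $\Bbbk$ holds for $X$ as soon as it holds for one scheme $X_{0,G'}$.
\end{remark}

\begin{lemma}
\label{lemma:degree}
Every subvariety $Y\subset X$ of positive dimension satisfies $A^{\dim Y}\cdot Y\geqslant\Pi$.
\end{lemma}

\begin{proof}
Cutting by general members of $|A|$ reduces us to curves. Chow varieties are projective, so containing no curve of $A$-degree less than $\Pi$ is an open condition on $X_{\lambda,G'}$. Since $A\cdot C\geqslant\deg\pi(C)$, Theorem~\ref{theorem:CCZ} shows that it holds for $X_{0,G'}$ with general $G'$.
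\end{proof}

Put $\mathcal{M}=\bigoplus_i\pi^*M_{d_i}$, and let $\gamma$ be the constant of Theorem~\ref{theorem:kernel} for $m=N-1$.

\begin{lemma}
\label{lemma:symmetric}
There is an integer $l_0$, depending on $X$, such that $\Sym^i\mathcal{M}\otimes\OO_X(lA)$ is globally generated whenever $i\geqslant 0$ and $l\geqslant\gamma\theta i+l_0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{theorem:kernel}, the twist $\mathcal{M}\langle\gamma\theta A\rangle$ is ample on $X_{0,G'}$ for general $G'$. Hence it is ample on $X$. Let $R$ be the rank of $\mathcal{M}$. On $\PP(\mathcal{M}|_X)$, the class $i\xi+lA$ minus the canonical class equals
$$
(i+R)\big(\xi+\gamma\theta A\big)+\Big(\big(l-\gamma\theta(i+R)\big)A-K_X-\det\mathcal{M}\Big).
$$
This is ample once $l-\gamma\theta i$ is large. Then $\Sym^i\mathcal{M}\otimes\OO_X(lA)$ has no higher cohomology by Kodaira vanishing. Increasing the bound by $n$ makes this sheaf $0$-regular with respect to $A$, hence globally generated.
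\end{proof}

Call a curve in $X$ \emph{special} if it lies in a proper closed subset of $W$ defined over an admissible field.

\begin{lemma}
\label{lemma:special}
There is a constant $b$ such that
$$
\ord_C(\fa)\leqslant 2n\Bigg(\frac{e(\fa)}{\Pi}\Bigg)^{1/(n-1)}A\cdot C
$$
for every special curve $C$ and every ideal $\fa\subsetneq\OO_X$ of finite colength with $e(\fa)\leqslant\Pi/b$.
\end{lemma}

\begin{proof}
Let $C\subset W'\subsetneq W$, where $W'$ is closed and defined over an admissible field $\Bbbk$. Composing $\pi$ with the projection from a point outside $\pi(W')$, we get a finite morphism $\phi\colon W'\to\PP^{N-1}$ with $\phi^*H\sim A$.

Let $X'\subset\PP^{N-1}$ be a very general complete intersection of multidegree $(d_1,\ldots,d_c)$. It has dimension $n-1$. Pulling its equations back to $\PP^N$, we obtain a point $G^0\in B$. Put
$$
T=W'\cap X_{0,G^0}=\phi^{-1}(X').
$$

Let $\ell\leqslant e(\fa)$ be the colength of $\fa$, and let $\Xi\subset W$ be any subscheme of length $\ell$. The scheme-theoretic image of $\Xi\cap T$ in $X'$ has length at most $\ell$. If it is not empty, then its ideal $\fc$ satisfies $e(\fc)\leqslant(n-1)!\,\ell$ by Theorem~\ref{theorem:multiplicity}. When $b$ and $d$ exceed suitable constants, the induction hypothesis gives
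$$
\varepsilon(H;\fc)\geqslant\frac{1}{2}\Bigg(\frac{\Pi}{e(\fc)}\Bigg)^{1/(n-1)}\geqslant\frac{1}{2(n-1)}\Bigg(\frac{\Pi}{\ell}\Bigg)^{1/(n-1)}.
$$
Put $\beta=(\ell/\Pi)^{1/(n-1)}$. Since $\fc\OO_T\subset\mathcal{I}_\Xi\OO_T$, every curve $C_0\subset T$ satisfies
\begin{equation}
\label{eq:special}
\ord_{C_0}(\mathcal{I}_\Xi)\leqslant 2(n-1)\beta\,A\cdot C_0.
\end{equation}
This also holds if $\Xi\cap T$ is empty.

Let $\mathcal{H}$ be the Hilbert scheme of subschemes of length $\ell$ in $W$. Let $\psi$ be the blow up of the universal ideal on $W\times\mathcal{H}$, with exceptional divisor $E$. The divisor $-E$ is $\psi$-ample. So \eqref{eq:special} implies that $2(n-1)\beta A-E$ is nef on $\psi^{-1}(T\times\{\Xi\})$. A large multiple of $A$ minus $E$ is ample there, and hence so is $2n\beta A-E$.

Consider the points $(\lambda,G')$ such that $2n\beta A-E$ is ample on
$$
\psi^{-1}\Big(\big(W'\cap X_{\lambda,G'}\big)\times\{\Xi\}\Big)
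$$
for all $\Xi\in\mathcal{H}$. As $\mathcal{H}$ is projective, they form an open set defined over $\Bbbk$, and it contains $(0,G^0)$. Apply Remark~\ref{remark:generic}, take $\Xi$ to be the zero scheme of $\fa$, and intersect with the proper transform of $C$. We get $\ord_C(\fa)\leqslant 2n\beta\,A\cdot C$.
\end{proof}

\section{Differentiation}
\label{section:differentiation}

Keep the notation of Section~\ref{section:specialization}. Choose integers $w$ and $q$, depending only on $W$, $A$, $L$ and $n$, such that $wL-A$ is ample and
$$
q>(L+A)^j\cdot A^{N-j}\quad\text{for}\ 1\leqslant j\leqslant n-1.
$$
Put $\mu=nq$ and $\eta=2\gamma\mu w\theta$. We may assume that $\eta<1$.

\begin{theorem}
\label{theorem:moving}
Let $k$ be large enough in terms of $X$, and let $s\in H^0(X,kL)$ be non-zero. Let $\fa\subset\OO_X$ be an ideal, and let $E$ be a prime divisor over $X$. Then there is a non-zero ideal $\fb\subset\OO_X$ such that
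\begin{enumerate}
\item every curve in the zero set of $\fb$ is special,
\item every curve $C$ not in this zero set satisfies $\ord_C(\fb)\leqslant k(1+\eta)L\cdot C$,
\item if $s$ is a section of $\fa^m(kL)$ with $m>\mu k$, then $\fb\subset\fa^{m-\mu k}$,
\item the inequality $\ord_E(\fb)\geqslant\ord_E(s)-\mu k\,a(E)$ holds.
\end{enumerate}
\end{theorem}

The proof occupies the whole section. Let $\mathcal{X}\subset W\times B$ be the family of the schemes $X_{1,G'}$. The projection $\mathcal{X}\to W$ is an affine bundle modelled on $\mathcal{M}$. In particular, $\mathcal{X}$ is smooth, and local sections of $\mathcal{M}$ on $W$ define vector fields on $\mathcal{X}$. We call these fields \emph{vertical}. They commute, and they annihilate functions pulled back from $W$.

Choose a smooth birational model $\tilde{X}\to X$ on which $E$ is a smooth divisor. Choose an admissible field $\Bbbk$ such that $s$, $\fa$, $\tilde{X}$ and $E$ are defined over a finite extension of $\Bbbk(G)$. This extension is the function field of a variety $U$ with an \'etale morphism $U\to B$ over $\Bbbk$. Its embedding into $\mathbb{C}$ is a point of $U(\mathbb{C})$, over which the fibre of $\mathcal{X}_U=\mathcal{X}\times_BU$ is $X$.

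After shrinking $U$ over $\Bbbk$, our data extend to a section $\mathbf{s}$ of $kL$ on $\mathcal{X}_U$, an ideal $\mathfrak{A}$, a birational model $\tilde{\mathcal{X}}\to\mathcal{X}_U$ and a prime divisor $\mathcal{E}\subset\tilde{\mathcal{X}}$, where $\tilde{\mathcal{X}}$ and $\mathcal{E}$ are smooth over $U$. We may assume that
$$
\ord_{\mathcal{E}}(\mathbf{s})=\ord_E(s),\qquad a(\mathcal{E})=a(E),
$$
and that $\mathbf{s}$ is a section of $\mathfrak{A}^m(kL)$ whenever $s$ is a section of $\fa^m(kL)$.

Trivialize $L$ locally on $W$, and view $\mathbf{s}$ as a function. The derivatives $\zeta_1\cdots\zeta_i(\mathbf{s})$ along vertical fields are symmetric and $\OO_W$-linear in $\zeta_1,\ldots,\zeta_i$. They transform as sections of $kL$. Thus they define homomorphisms
\begin{equation}
\label{eq:derivative}
\Sym^i\mathcal{M}\otimes\OO_{\mathcal{X}_U}\longrightarrow\OO_{\mathcal{X}_U}(kL).
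\end{equation}
Let $\mathfrak{B}_j$ be the ideal generated by these derivatives for $0\leqslant i\leqslant j$. Vertical fields map $\mathfrak{B}_j$ into $\mathfrak{B}_{j+1}$. Put $\fb_j=\mathfrak{B}_j\OO_X$, and let $Z_j$ be its zero set. We claim that $\fb=\fb_{\mu k}$ is the required ideal. It is non-zero because it contains the local equations of $s$.

\begin{lemma}
Properties (3) and (4) hold.
\end{lemma}

\begin{proof}
Any vector field maps $\mathfrak{A}^i$ into $\mathfrak{A}^{i-1}$, which gives (3).

The Jacobian of $\tilde{\mathcal{X}}\to\mathcal{X}_U$ vanishes to order $a(E)-1$ along $\mathcal{E}$. By Cramer's rule, a vector field on $\mathcal{X}_U$ lifts to a rational vector field with a pole of order at most $a(E)-1$ along $\mathcal{E}$. So it lowers $\ord_{\mathcal{E}}$ by at most $a(E)$. Restricting a function to $X$ does not lower its order, which gives (4).
\end{proof}

Put $l=\lceil\gamma\theta\mu k+l_0\rceil$. Since $k$ is large, we have $0<l\leqslant\eta k/w\leqslant k$. Restricting \eqref{eq:derivative} to $X$ and using Lemma~\ref{lemma:symmetric}, we see that
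\begin{equation}
\label{eq:generated}
\fb_j(kL+lA)\ \text{is globally generated for every}\ j\leqslant\mu k.
\end{equation}
If a curve $C$ is not contained in $Z_{\mu k}$, then
$$
\ord_C(\fb)\leqslant(kL+lA)\cdot C\leqslant k(1+\eta)L\cdot C.
$$
This is property (2).

\begin{lemma}
Property (1) holds.
\end{lemma}

\begin{proof}
We adapt the gap argument of \cite{EKL95}. Put $h=qk$, so that $\mu k=nh$. Suppose that a curve $C\subset Z_{nh}$ is not special. Choose a chain
$$
C\subset Y_{n-1}\subset\cdots\subset Y_1\subset Y_0\subsetneq X,
$$
where $Y_i$ is an irreducible component of $Z_{ih}$. These $n$ varieties have dimensions between $1$ and $n-1$. So $Y_i=Y_{i+1}$ for some $i$. Denote this variety by $Y$, and its codimension in $X$ by $j$.

Let $\mathcal{Y}\subset\mathcal{X}_U$ be the smallest closed subset that is defined over $\Bbbk$ and contains $Y$. It is irreducible. The ideal $\mathfrak{B}_{(i+1)h}$ is defined over $\Bbbk$, so it vanishes on $\mathcal{Y}$. Since $C$ is not special, the morphism $\mathcal{Y}\to W$ is dominant. By generic smoothness, vertical fields span the normal space of $\mathcal{Y}$ at its general point.

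Consequently, if a function has order exactly $o\geqslant 1$ along $\mathcal{Y}$, then one of its first vertical derivatives has order exactly $o-1$. But all vertical derivatives of order at most $h$ of a local section of $\mathfrak{B}_{ih}$ vanish on $\mathcal{Y}$. Hence $\mathfrak{B}_{ih}$ has order greater than $h$ along $\mathcal{Y}$. By semicontinuity, the same is true at every point of $\mathcal{Y}$. So $\fb_{ih}$ has order greater than $h$ along $Y$.

Now Lemmas~\ref{lemma:degree} and \ref{lemma:Bezout}, together with \eqref{eq:generated}, give
$$
(qk)^j\Pi\leqslant h^j\,A^{n-j}\cdot Y\leqslant(kL+lA)^j\cdot A^{n-j}\cdot X\leqslant k^j\Pi\,(L+A)^j\cdot A^{N-j}.
$$
This contradicts the choice of $q$.
\end{proof}

All four properties in Theorem~\ref{theorem:moving} are now established.

\section{Seshadri constants and $\alpha$-invariants}
\label{section:proofs}

Keep the notation of Sections~\ref{section:specialization} and \ref{section:differentiation}. In view of \eqref{eq:upper-seshadri} and \eqref{eq:upper-alpha}, only the lower bounds need proof.

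\begin{proof}[Proof of Theorem~\ref{theorem:seshadri}]
Put $\tau=(V/e(\fa))^{1/n}$. The bound is vacuous if $\tau\leqslant\kappa$, so we may assume that $\tau$ exceeds any given constant. Since $\Pi/e(\fa)=\tau^n/(L^n\cdot A^c)$, we may assume that
$$
\tau>\mu,\qquad e(\fa)\leqslant\Pi/b,\qquad\big(\Pi/e(\fa)\big)^{1/(n-1)}\geqslant 2nw\tau.
$$

Take a rational number $t$ with $\mu<t<\tau$. For large and divisible $k$, the dimension of $H^0(X,kL)$ is asymptotic to $Vk^n/n!$, and the colength of $\fa^{kt}$ is asymptotic to $e(\fa)(kt)^n/n!$. So $\fa^{kt}(kL)$ has a non-zero section. Theorem~\ref{theorem:moving} turns it into an ideal $\fb\subset\fa^{k(t-\mu)}$.

Let $C\subset X$ be a curve. If $C$ is special, then Lemma~\ref{lemma:special} gives
$$
\tau\ord_C(\fa)\leqslant\frac{A\cdot C}{w}\leqslant L\cdot C.
$$
Otherwise $C$ is not in the zero set of $\fb$, and
$$
k(t-\mu)\ord_C(\fa)\leqslant\ord_C(\fb)\leqslant k(1+\eta)L\cdot C.
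$$
Letting $t$ tend to $\tau$, we conclude that
$$
\varepsilon(L;\fa)\geqslant\frac{\tau-\mu}{1+\eta}\geqslant(1-\eta)\tau-\mu.
$$
Both $\mu$ and $\eta/\theta$ are constants, so the induction step is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:alpha}]
Put $p=\lceil\nu V^{1/n}\rceil$, where $\nu$ comes from Theorem~\ref{theorem:local}. Since $V/\Pi$ is a constant and $d$ is large, we may assume that
$$
\Pi\geqslant b\quad\text{and}\quad\Pi^{1/(n-1)}\geqslant 2nwp.
$$
Then Lemma~\ref{lemma:special} gives $p\ord_C(\fm_x)\leqslant L\cdot C$ for every special curve $C$ and every point $x\in X$.

Let $D\sim_{\mathbb{Q}}L$ be an effective $\mathbb{Q}$-divisor on $X$, and let $E$ be a prime divisor over $X$. Put $t=\ord_E(D)/a(E)$. We claim that
\begin{equation}
\label{eq:final}
t\leqslant\mu+\frac{(1+\eta)V^{1/n}}{n}.
\end{equation}

We may assume that $t>\mu$. Put $t_0=\min(t-\mu,V^{1/n})$. Take $k$ large and divisible, and apply Theorem~\ref{theorem:moving} to $E$ and to the section that defines $kD$. We obtain an ideal $\fb$ with $\ord_E(\fb)\geqslant kt_0\,a(E)$.

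Let $x$ be a closed point of the centre of $E$. Then $\lct_x(\fb)\leqslant 1/(kt_0)$. Put $\fa=\fb+\fm_x^{kp}$. Since $kp\geqslant\nu kt_0$, Theorem~\ref{theorem:local} gives
$$
e(\fa)\geqslant(nkt_0)^n.
$$

On the other hand, every curve $C\subset X$ satisfies $\ord_C(\fa)\leqslant k(1+\eta)L\cdot C$. This follows from $\fm_x^{kp}\subset\fa$ if $C$ is special, and from $\fb\subset\fa$ if it is not. Thus $\varepsilon(L;\fa)\geqslant 1/(k(1+\eta))$, and \eqref{eq:upper-seshadri} gives
$$
e(\fa)\leqslant k^n(1+\eta)^nV.
$$
Hence $t_0\leqslant(1+\eta)V^{1/n}/n<V^{1/n}$, because $\eta<1$ and $n\geqslant 2$. So $t_0=t-\mu$, and \eqref{eq:final} follows.

The number $1/\alpha(X,L)$ is the supremum of $t$ over all $D$ and $E$. Since $V^{-1/n}\leqslant d^{-1/n}\leqslant\theta$, we get
$$
\alpha(X,L)\geqslant\frac{n}{(1+\eta+n\mu\theta)V^{1/n}}\geqslant\big(1-\eta-n\mu\theta\big)\frac{n}{V^{1/n}},
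$$
which is the required bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS18} H.~Ahmadinezhad, I.~Cheltsov, J.~Schicho, \emph{On a conjecture of Tian}, Math. Z. \textbf{288} (2018).

\bibitem{Ba97} Th.~Bauer, \emph{Seshadri constants of quartic surfaces}, Math. Ann. \textbf{309} (1997).

\bibitem{BJ20} H.~Blum, M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem{CS08} I.~Cheltsov, C.~Shramov, \emph{Log canonical thresholds of smooth Fano threefolds}, with an appendix by J.-P.~Demailly, Russian Math. Surveys \textbf{63} (2008).

\bibitem{CCZ24} N.~Chen, B.~Church, J.~Zhao, \emph{Curves on complete intersections and measures of irrationality}, arXiv:2406.12101.

\bibitem{Cl86} H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem{Co00} A.~Corti, \emph{Singularities of linear systems and $3$-fold birational geometry}, London Math. Soc. Lecture Note Ser. \textbf{281} (2000).

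\bibitem{dFEM04} T.~de Fernex, L.~Ein, M.~Musta\c{t}\u{a}, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem{De92} J.-P.~Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Lecture Notes in Math. \textbf{1507} (1992).

\bibitem{Ei88} L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988).

\bibitem{EKL95} L.~Ein, O.~K\"uchle, R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995).

\bibitem{Fu98} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GLP83} L.~Gruson, R.~Lazarsfeld, C.~Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983).

\bibitem{It14} A.~Ito, \emph{Seshadri constants via toric degenerations}, J. Reine Angew. Math. \textbf{695} (2014).

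\bibitem{Ko92} J.~Koll\'ar et al., \emph{Trento examples}, Lecture Notes in Math. \textbf{1515} (1992).

\bibitem{KS99} O.~K\"uchle, A.~Steffens, \emph{Bounds for Seshadri constants}, arXiv:alg-geom/9601018.

\bibitem{La04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{Le60} C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960).

\bibitem{Li18} C.~Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018).

\bibitem{OA26a} OpenAI, \emph{Maximal Seshadri constants on arbitrary polarized surfaces}, preprint, github.com/openai/math (2026).

\bibitem{OA26b} OpenAI, \emph{Maximal multipoint Seshadri constants in higher dimensions}, preprint, github.com/openai/math (2026).

\bibitem{St98} A.~Steffens, \emph{Remarks on Seshadri constants}, Math. Z. \textbf{227} (1998).

\bibitem{Ta06} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006).

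\bibitem{Ti87} G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $c_1(M)>0$}, Invent. Math. \textbf{89} (1987).

\bibitem{To72} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{Vo96} C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996).

\bibitem{Xu94} G.~Xu, \emph{Subvarieties of general hypersurfaces in projective space}, J. Differential Geom. \textbf{39} (1994).

\end{thebibliography}

\end{document}
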